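\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\inp}{|\mathcal{I}|}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\node}{\mathrm{node}}

\title{An Efficient Approximation Scheme for\\ The Generalized Incremental Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized incremental knapsack problem, items are irrevocably inserted into a knapsack of growing capacity, and the profit of each item is an arbitrary non-negative function of its insertion period. For product-form profits, Aouad and Segev gave a $(1-\eps)$-approximation in $n^{\tilde{O}(1/\eps^3)}\cdot\inp^{O(1)}$ time, where $n$ is the number of items and $\inp$ is the input size. For arbitrary profits, Faenza, Segev, and Zhang gave a polynomial-time $(\frac12-\eps)$-approximation and a quasi-polynomial time approximation scheme. We improve on all three results with a deterministic $(1-\eps)$-approximation for arbitrary profits that runs in $2^{\tilde{O}(1/\eps)}\cdot\inp^{O(1)}$ time. We also show that the Exponential Time Hypothesis excludes a running time of $2^{o(1/\eps)}\cdot\inp^{O(1)}$, so the exponent is optimal up to polylogarithmic factors. The algorithm is a dynamic program whose states record how profits are divided between the past and the future, with no record of which items have been packed.
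\end{abstract}

\section{Introduction}

The binary knapsack problem has been known for half a century to admit a fully polynomial-time approximation scheme, or FPTAS \citep{IK75}. Many of its extensions are strongly NP-hard, and for these, the natural goal is an \emph{efficient} polynomial-time approximation scheme (EPTAS). This is an algorithm that finds a $(1-\eps)$-approximate solution in $f(\eps)\cdot\inp^{O(1)}$ time, where $\inp$ is the binary input size and the degree of the polynomial does not depend on $\eps$. Once such a scheme exists, one would like to know how fast $f$ must grow. We address both questions for knapsack problems in which capacity arrives over time.

\paragraph{Incremental knapsack problems.} We are given $n$ items with weights $w_1,\dots,w_n$ and $T$ periods with capacities $W_1\le\dots\le W_T$. An inserted item can never be removed, and the items present in period $t$ may weigh at most $W_t$. Inserting item $i$ in period $t$ earns $p_{it}\ge0$, and the total profit is to be maximized. In the \emph{incremental knapsack} problem, which originates in the framework of \citet{HS06}, profits have the product form $p_{it}=p_i\cdot\sum_{\tau\ge t}\lambda_\tau$ with $\lambda_\tau\geq 0$. In the \emph{generalized incremental knapsack} problem, they are unrestricted.

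\paragraph{Previous work.} The known results fall into four groups.
\begin{itemize}
\item \emph{Hardness.} \citet{BSY13} proved strong NP-hardness, already for product-form profits.

\item \emph{Special cases.} \citet{FM18} gave a PTAS when all $\lambda_t$ are equal, and \citet{DPS19} gave one for a constant number of periods.

\item \emph{Product-form profits.} \citet{AS23} obtained a PTAS for all incremental knapsack instances, with a running time of $n^{\tilde{O}(1/\eps^3)}\cdot\inp^{O(1)}$. Here and below, $\tilde O(\cdot)$ hides factors polylogarithmic in its argument. \citet{DFZ23} later reduced a class of submodular objectives to this setting.

\item \emph{Arbitrary profits.} \citet{FSZ23} introduced the generalized problem. They gave a $(\frac12-\eps)$-approximation in $n^{O(1/\eps^2)}\cdot\inp^{O(1)}$ time, as well as a quasi-polynomial time approximation scheme.
\end{itemize}

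\paragraph{Research questions.} To our knowledge, the guarantees of \citet{AS23} and \citet{FSZ23} have not been improved, which leaves two questions. Does incremental knapsack admit an EPTAS? Does the generalized problem admit a PTAS? The closing section of \citet{AS23} notes that their methods are not known to yield the latter.

\subsection{Our contributions}

A single algorithm answers both questions in the affirmative.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12)$, a deterministic algorithm approximates the generalized incremental knapsack problem within factor $1-\eps$ in time
\[ 2^{O\left(\frac1\eps\log^4\frac1\eps\right)}\cdot\inp^{O(1)} . \]
\end{theorem}

For product-form profits, this replaces the factor $n^{\tilde O(1/\eps^3)}$ by $2^{\tilde O(1/\eps)}$. For arbitrary profits, it raises the best polynomial-time guarantee from $\frac12-\eps$ to $1-\eps$. Its dependence on $\eps$ is nearly optimal under the Exponential Time Hypothesis (ETH) of \citet{IP01}.

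\begin{theorem}\label{thm:lower}
Unless ETH fails, the generalized incremental knapsack problem has no approximation scheme with running time $2^{o(1/\eps)}\cdot\inp^{O(1)}$.
\end{theorem}

\paragraph{Approximation scheme for short plans.} Section~\ref{sec:short} introduces \emph{plans}, which are partly fractional solutions that can be rounded without loss. We show how to optimize over plans with $\tilde O(1/\eps)$ blocks. The tools here are standard: color-coding \citep{AYZ95}, random separation \citep{CCC06}, and iterative rounding in the manner of \citet{BF81}.

\paragraph{General approximation scheme.} Section~\ref{sec:general} concatenates short plans by dynamic programming. As in \citet{AS23}, the program minimizes weight for each level of profit, and as in \citet{FSZ23}, the analysis separates heavy items from light ones. The main new ingredient is the state space. A state specifies, for each item and period, the fraction of the corresponding profit that earlier plans are entitled to collect. We prove that $2^{\tilde O(1/\eps)}\cdot\inp^{O(1)}$ such states suffice. The proof draws on list scheduling \citep{G66}, ascending auctions \citep{KC82}, proportional allocation \citep{AZM18}, and digital search trees \citep{CE70}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

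\subsection{Problem formulation}\label{sec:model}

After scaling, weights are positive integers, and capacities and profits are non-negative integers. A \emph{solution} is a chain $\mathcal S=\langle S_1\subseteq\dots\subseteq S_T\rangle$ of item sets with $w(S_t)\le W_t$ for all $t$. Its profit is $\Psi(\mathcal S)=\sum_t\sum_{i\in S_t\setminus S_{t-1}}p_{it}$, where $S_0=\emptyset$. The optimal profit is denoted by $\opt$.

\paragraph{Per-period rewards.} Postponing an insertion preserves feasibility, so we may replace $p_{it}$ by $\max_{\tau\ge t}p_{i\tau}$. Put $p_{i,T+1}=0$ and $q_{it}=p_{it}-p_{i,t+1}\ge0$. Then
\[ \Psi(\mathcal S)=\sum_{t\in[T]}\sum_{i\in S_t}q_{it} . \]
The reward $q_{it}$ cannot be collected when $w_i>W_t$. We set all such rewards to zero and redefine $p_{it}=\sum_{\tau\ge t}q_{i\tau}$. With $p_{\max}=\max_ip_{i1}$, which we assume to be positive, we now have $p_{\max}\le\opt\le np_{\max}$.

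\subsection{Connections to scheduling}

\citet{FSZ23} showed that the generalized problem amounts to sequencing jobs on one machine so as to maximize a sum of non-negative, non-increasing, job-dependent step functions of the completion times. Theorem~\ref{thm:main} therefore applies to that problem too. Recently, \citet{SPS26} obtained a PTAS for a related model under a continuity assumption on the profit functions, which we do not need.

For the minimization counterpart $1||\sum f_j$, \citet{HMW14} compute in polynomial time a schedule of optimal cost on a machine that is faster by a factor of $1+\eps$. Following \citet{SW13}, they guess a pattern and fill it by linear programming, an approach we also take in Section~\ref{sec:short}. Extra speed corresponds to violating the capacities, however, and we must respect them exactly.

\section{EPTAS for Short Plans}\label{sec:short}

\subsection{Preliminaries}\label{sec:prelim}

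\paragraph{Parameters.} We prove a guarantee of $1-15\eps$, assuming that $1/\eps\ge32$ is a power of two. Rescaling $\eps$ then gives Theorem~\ref{thm:main}. As functions of an integer $k$, define
\[ R=4k,\qquad M=5k\log_2R,\qquad \Delta=\lceil\log_2(2M)\rceil+1,\qquad \rho=2\Delta(\Delta+1), \]
and let $k$ be the smallest power of two for which
\begin{equation}\label{eq:k}
\eps k\ge\rho+16 .
\end{equation}
Since $\rho=O(\log^2k)$, we have $k=O(\frac1\eps\log^2\frac1\eps)$ and $M\log M=O(\frac1\eps\log^4\frac1\eps)$. A quantity is \emph{affordable} if it is at most $2^{O(M\log M)}\cdot\inp^{O(1)}$. In particular, $(M\log\inp)^{O(M)}$ is affordable, because $(\ln x)^a\le a!\cdot x$ for $x\ge1$ and $a\in\mathbb N$.

We multiply all weights by $k+1$ and replace $W_t$ by $(k+1)W_t+k$. The set of solutions does not change, and every solution now satisfies
\begin{equation}\label{eq:free}
w(S_t)+k\le W_t\qquad\text{for all }t\in[T].
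\end{equation}

\paragraph{Colorings.} For every integer $Q\geq 1$, there is an explicit family $\mathcal H_Q$ of $O(n^2)$ colorings $\chi:[n]\to[Q]$ in which any two distinct items share a color under at most a $1/Q$ fraction of the colorings \citep{CW79}. Our algorithms try all members of such a family. Randomness appears only in the analysis.

\subsection{Plans and their rounding}

A \emph{plan} is a sequence of \emph{blocks} $b=1,2,\dots$. Block $b$ has a \emph{margin} $\sigma_b\in\{1,2,4,\dots\}$, a \emph{size} $u_b$, and a \emph{content} $(x_{ib})_{i\in[n]}\in[0,1]^n$. Margins are non-decreasing along the plan. There are two kinds of blocks:
\begin{itemize}
\item A \emph{singleton} consists of one whole item, and its size is the weight of this item.
\item A \emph{bucket} has a size $u_b\in\{1,\dots,2k\}\cdot\sigma_b/k$. Its content satisfies $\sum_iw_ix_{ib}\le u_b$, and $x_{ib}=0$ whenever $w_i>\sigma_b$.
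\end{itemize}
An item may appear in several blocks. The size $u(\Pi)$ of a plan $\Pi$ is the total size of its blocks.

Given an \emph{offset} $c\ge0$, the \emph{ready period} $t_c(b)$ of block $b$ is the first period $t$ with
\[ c+u_1+\dots+u_b+\rho\sigma_b\le W_t , \]
or $T+1$ if there is none. Given also a matrix of \emph{shares} $\mu\in[0,1]^{n\times T}$, the value of $\Pi$ is
\[ \Psi_{c,\mu}(\Pi)=\sum_{i,t}q_{it}\cdot\min\Big\{\mu_{it},\sum_{b:\,t_c(b)\le t}x_{ib}\Big\} . \]
This value is non-increasing in $c$. We write $\Psi(\Pi)$ when $c=0$ and all shares equal $1$. The term $\rho\sigma_b$ leaves room for rounding, as shown by the next lemma, which is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Given a plan $\Pi$ with at most $2M$ blocks of each margin, a solution of profit at least $\Psi(\Pi)$ can be computed in polynomial time.
\end{lemma}

\subsection{Optimizing over short plans}

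Let $\bar L=\lfloor\log_RW_T\rfloor$. For $0\le\ell\le\bar L$, an \emph{$\ell$-plan} is a possibly empty plan with at most $M$ blocks, whose margins lie in $[R^\ell,R^{\ell+1}]$, and in which an item that forms a singleton appears in no other block.

\begin{theorem}\label{thm:short}
Given $\ell$, a rational offset $c$, and rational shares $\mu$, one can compute a list of $\ell$-plans with the following property. For every $\ell$-plan $\Pi$, some listed plan $\Pi'$ satisfies
\[ u(\Pi')\le u(\Pi)\qquad\text{and}\qquad\Psi_{c,\mu}(\Pi')\ge(1-2\eps)\cdot\Psi_{c,\mu}(\Pi) . \]
The running time is $2^{O(M\log M)}$ times a polynomial in $\inp$ and the encoding length of $(c,\mu)$.
\end{theorem}

\begin{proof}
An item $i$ that forms a singleton with ready period $t$ contributes $g_i(t)=\sum_{\tau\ge t}q_{i\tau}\mu_{i\tau}$. A \emph{template} specifies:
\begin{itemize}
\item a coloring $\chi\in\mathcal H_{M/\eps}$ and a number $v^*\in\{g_i(t):i\in[n],\,t\in[T+1]\}$;
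\item the kinds and margins of at most $M$ blocks, as allowed in an $\ell$-plan, and the size of each bucket;
\item for each singleton, a color and a target in $\{0,1,\dots,M/\eps\}\cdot\eps v^*/M$, with distinct singletons having distinct colors.
\end{itemize}
The number of templates is affordable. For each one, we scan the blocks in order. At a singleton, we take the lightest item of its color whose contribution, if placed there, meets the target. If there is none, the template is discarded. At the end of the scan, all ready periods are fixed. We then choose the bucket contents that maximize $\Psi_{c,\mu}$, using only items whose color is not a singleton color. This is a linear program, and we add the resulting $\ell$-plan to the list.

Now fix $\Pi$. Call an item \emph{spoiled} if it has the same color as a different item that forms a singleton of $\Pi$. Under a random coloring, each item is spoiled with probability at most $\eps$. Delete the spoiled items from all buckets, and delete the spoiled singletons. No ready period increases, so for some coloring the resulting plan $\Pi''$ has value at least $(1-\eps)\Psi_{c,\mu}(\Pi)$.

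Consider the template of $\Pi''$ under this coloring, where $v^*$ is the largest contribution of a singleton (or $0$ if there is none), and the targets are the singleton contributions rounded down. By induction along the scan, each singleton item of $\Pi''$ is a valid candidate at its position, since the blocks chosen before it are no larger than those of $\Pi''$. The item we take is therefore no heavier. Hence $u(\Pi')\le u(\Pi'')\le u(\Pi)$, and each block of $\Pi'$ is ready no later than in $\Pi''$. The bucket contents of $\Pi''$ are feasible for the linear program. The only loss comes from rounding the targets, and it is at most $\eps v^*\le\eps\Psi_{c,\mu}(\Pi'')$.
\end{proof}

\section{EPTAS for General Instances}\label{sec:general}

\subsection{Technical overview}

We will concatenate a $0$-plan, a $1$-plan, and so on. These plans are computed separately and may use the same items. Paying for an item twice does not harm feasibility, but its rewards must not be counted twice. We therefore choose matrices $e^0\le e^1\le\cdots$ in $[0,1]^{n\times T}$, called \emph{frontiers}, and evaluate the $\ell$-plan with the shares $e^{\ell+1}-e^\ell$. The task is to show that an affordable number of frontiers suffices.

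\paragraph{Creating slack (Section~\ref{sec:slack}).} We thin out an optimal solution and divide it into phases. The freed capacity lets each phase pay again for all light items inserted two or more phases earlier, and for heavy items once they have become negligible.

\paragraph{Separating adjacent phases (Sections~\ref{sec:periods}--\ref{sec:prices}).} Light items now cause conflicts only between adjacent phases. We refill the buckets so that these conflicts are resolved by a rule with a short description, consisting of one rounded period and one price per bucket.

\paragraph{Reserving rewards for heavy items (Section~\ref{sec:frontiers}).} A heavy item may remain significant for many phases. During this time, we reserve all rewards of its color for the phase that inserted it. The expiration periods of these reservations are encoded jointly in a search tree.

\paragraph{Dynamic programming (Sections~\ref{sec:dp}--\ref{sec:analysis}).} The preceding steps refer to an unknown optimal solution and serve only the analysis. The algorithm enumerates all frontier descriptions and finds a good sequence of them.

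\subsection{Creating slack}\label{sec:slack}

Fix an optimal solution, let $\nu(j)$ be the insertion period of item $j$, and let $\preceq$ order the inserted items by non-decreasing $\nu$. Take $k$ auxiliary machines, each with initial load $1$, and assign the items in this order, each to a least loaded machine. Item $j$ occupies an interval $[s_j,s_j+w_j)$ on its machine, and the start times $s_j\geq 1$ are non-decreasing. Discard the items of the $\eps k$ machines with the smallest profit, and let $J$ be the set of remaining items. Then
\begin{equation}\label{eq:J}
\sum_{j\in J}p_{j,\nu(j)}\ge(1-\eps)\cdot\opt .
\end{equation}
Just before $j\in J$ is assigned, each discarded machine holds items of total weight at least $s_j-1$. Together with~\eqref{eq:free}, this gives
\begin{equation}\label{eq:slack}
w(\{i\in J:i\preceq j\})+\eps k\cdot s_j\le W_{\nu(j)} .
\end{equation}

\paragraph{Regular blocks.} The margin $\sigma(j)$ of $j\in J$ is the largest power of two not exceeding $s_j$. The item is \emph{heavy} if $w_j>\sigma(j)$, and \emph{light} otherwise. Let $H$ be the set of heavy items, and put $P_H=\sum_{h\in H}p_{h,\nu(h)}$.

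Each heavy item $h$ forms a singleton of margin $\sigma(h)$. Each maximal run of consecutive light items of $J$ with a common margin $\sigma$ is cut into buckets of that margin, where a bucket is closed as soon as its weight exceeds $\sigma$. The item set $J_b$ of such a bucket weighs at most $2\sigma$, and its size $u_b$ is $w(J_b)$ rounded up to a multiple of $\sigma/k$. These singletons and buckets, ordered by $\preceq$, are the \emph{regular} blocks. The \emph{due period} $\tau_b$ of a regular block is the insertion period of its first item.

\paragraph{Phases.} A regular block belongs to \emph{phase} $\ell$ if its margin lies in $[R^\ell,R^{\ell+1})$. Let $L$ be the last phase with a regular block. By~\eqref{eq:slack}, all margins are at most $W_T$, so $L\le\bar L$. For $0\le\ell\le L$, let $t_\ell$ be the due period of the first regular block of margin at least $R^\ell$, and put $t_\ell=T+1$ for $\ell>L$. The regular blocks of phase $\ell$ satisfy $t_\ell\le\tau_b\le t_{\ell+1}$.

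For $\ell=0,\dots,L$ in turn, we insert the following empty buckets immediately before the first regular block of margin at least $R^\ell$:
\begin{enumerate}
\item the \emph{closing} bucket of phase $\ell-1$, if $\ell\ge1$;
\item the \emph{opening} bucket of phase $\ell$;
\item the \emph{renewal} bucket of phase $\ell$.
\end{enumerate}
Each has margin $R^\ell$, size $R^\ell$, and due period $t_\ell$. The resulting sequence of blocks is the \emph{skeleton}. From now on, only bucket contents will change.

\begin{lemma}\label{lem:skeleton}
The skeleton has the following properties:
\begin{enumerate}[label=(\alph*)]
\item Each phase has at most $M$ blocks.
\item The regular and renewal buckets of phases $0,\dots,\ell-2$ have total size at most $3kR^{\ell-1}$.
\item Every block is ready by its due period, that is, $t_0(b)\le\tau_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items of margin $\sigma$ start in $[\sigma,2\sigma)$. The heavy ones end after $2\sigma$, so there is at most one per machine. The light ones end before $3\sigma$, so they weigh at most $2k\sigma$ in total. They form at most $k+1$ runs, and hence at most $3k+1$ buckets. A phase thus has at most $(4k+1)\log_2R+3\le M$ blocks, proving~(a).

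Rounding up the sizes of the regular buckets of margin $\sigma$ adds at most $4\sigma$. The regular and renewal buckets of this margin therefore have total size at most $(2k+5)\sigma\le3k\sigma$. Summing over the powers of two below $R^{\ell-1}$ proves~(b).

For~(c), let $b$ be a regular block with margin $\sigma$ and first item $j$. The total size of the blocks up to and including $b$ exceeds $w(\{i\in J:i\preceq j\})$ by at most $2\sigma$ for the rest of $b$, plus $8\sigma$ for rounding, plus $6\sigma$ for the inserted buckets. Since $(16+\rho)\sigma\le\eps ks_j$ by~\eqref{eq:k}, the claim follows from~\eqref{eq:slack}. Finally, each inserted bucket precedes a regular block with the same due period.
\end{proof}

\subsection{Rounding the due periods}\label{sec:periods}

Describing the due periods of an entire phase would require $T^{\Theta(M)}$ options. We therefore postpone each regular bucket to one of a few candidate periods. A regular bucket $b$ of phase $\ell$ only needs to collect rewards before period $d_b=t_{\ell+2}$, since a renewal bucket can take over at that point. The next lemma, proved in Appendix~\ref{app:periods}, shows that the rewards lost by postponement can be recovered by adding small fractions of other items.

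\begin{lemma}\label{lem:periods}
For every margin $\sigma$ and every $d\in[T+1]$, one can compute in affordable time a set $\mathcal T(\sigma,d)$ of $(M\log\inp)^{O(1)}$ periods, such that the following holds. For every regular bucket $b$, there are a period $\theta_b\in\mathcal T(\sigma_b,d_b)\cap[\tau_b,d_b]$ and numbers $\xi_{ib}\ge0$ satisfying:
\begin{enumerate}[label=(\alph*)]
\item $\sum_iw_i\xi_{ib}\le u_b$, and $\xi_{ib}=0$ whenever $w_i>\sigma_b$.
\item $\xi_{ib}\le\ind{i\in J_b}+\frac{\eps}{2M}$ for every $i\in[n]$.
\item $\sum_i\xi_{ib}(p_{i,\theta_b}-p_{i,d_b})\ge(1-4\eps)\sum_{i\in J_b}(p_{i,\tau_b}-p_{i,d_b})-|J_b|\cdot\frac{\eps p_{\max}}{n}$.
\end{enumerate}
\end{lemma}

Let $\mathcal B_\ell$ consist of the regular buckets and the renewal bucket of phase $\ell$, with $\mathcal B_\ell=\emptyset$ for $\ell\notin\{0,\dots,L\}$, and let $\mathcal B=\bigcup_\ell\mathcal B_\ell$. For the renewal bucket of phase $\ell$, put $\theta_b=t_\ell$. Thus $\theta_b\ge\tau_b$ for all $b\in\mathcal B$. Consider the following program, with a variable $x_{ib}\ge0$ for every $i\in[n]\setminus H$ and $b\in\mathcal B$ such that $w_i\le\sigma_b$:
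\begin{equation}\label{eq:lp}
\lp=\max\Big\{\sum_{i,b}p_{i,\theta_b}x_{ib}\ :\ \sum_bx_{ib}\le1\ \ \forall i,\quad\sum_iw_ix_{ib}\le u_b\ \ \forall b\Big\} .
\end{equation}

\begin{lemma}\label{lem:lp}
$P_H+\lp\ge(1-7\eps)\cdot\opt$.
\end{lemma}

\begin{proof}
For every item $i$ and period $t$, define
\[ a_{it}=\ind{i\in H,\ \nu(i)\le t}+\sum_{\text{regular buckets }b}\Big(\xi_{ib}\cdot\ind{\theta_b\le t<d_b}+\ind{i\in J_b,\ t\ge d_b}\Big) . \]
By Lemma~\ref{lem:periods}(c), inequality~\eqref{eq:J}, and the fact that $\tau_b\le\nu(i)$ for $i\in J_b$,
\[ \sum_{i,t}q_{it}a_{it}\ge(1-4\eps)\sum_{j\in J}p_{j,\nu(j)}-\eps p_{\max}\ge(1-6\eps)\cdot\opt . \]
For a bucket of phase $\ell$, we have $[\theta_b,d_b)\subseteq[t_\ell,t_{\ell+2})$. Each period therefore lies in at most $2M$ of these intervals. As $H$ and the sets $J_b$ are pairwise disjoint, Lemma~\ref{lem:periods}(b) gives $a_{it}\le1+\eps$. It now suffices to find a feasible solution to~\eqref{eq:lp} such that each item $i$ contributes at least $\sum_tq_{it}\min\{1,a_{it}\}$, either to its objective or to $P_H$.

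Let $i\in H$. If $\xi_{ib}>0$, then $\sigma_b\ge w_i>\sigma(i)$, so $b$ comes after $i$ and $\theta_b\ge\nu(i)$. Hence $a_{it}=0$ for $t<\nu(i)$, and the contribution $p_{i,\nu(i)}$ suffices.

For the items outside $H$, place the amount $\xi_{ib}$ in each regular bucket $b$. In addition, place the light items of phase $\ell$ in the renewal bucket of phase $\ell+2$, which exists whenever $t_{\ell+2}\le T$. They fit by Lemma~\ref{lem:skeleton}(b). If the total amount of an item exceeds $1$, keep only the first unit in the order of $\theta_b$. The result is feasible, and $\sum_{b:\theta_b\le t}x_{ib}\ge\min\{1,a_{it}\}$ for all $t$, as required.
\end{proof}

\subsection{Pricing the buckets}\label{sec:prices}

We next construct a near-optimal solution to~\eqref{eq:lp} that is determined by one number per bucket. For bipartite matching, solutions of this kind were constructed by \citet{AZM18}. Put
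\[ m=M(\bar L+1)\ge|\mathcal B|,\qquad r=\Big\lceil\frac1\eps\ln\frac{kn}{\eps}\Big\rceil,\qquad\eta=\frac{\eps^2p_{\max}}{2m^2rW_T} . \]
Each bucket $b\in\mathcal B$ receives an integer \emph{level} $\gamma_b\ge0$, which defines its \emph{price}
\[ \Lambda_b=\frac{\eps p_{\max}}{2m\sigma_b}\cdot\Big(1+\frac\eps r\Big)^{\gamma_b} . \]
For $y\ge0$, the \emph{demand} of item $i$ for bucket $b$ is
\[ \dem_{ib}(y)=\ind{w_i\le\sigma_b}\cdot\bigg(\frac{[p_{i,\theta_b}-y]^+}{w_i\Lambda_b}\bigg)^r . \]
For $i\notin H$, let $y_i$ be the smallest non-negative multiple of $\eta$ with $\sum_{b\in\mathcal B}\dem_{ib}(y_i)\le1$, and put $x_{ib}=\dem_{ib}(y_i)$. For $i\in H$, put $x_{ib}=0$. The next lemma is proved in Appendix~\ref{app:prices} by an ascending auction.

\begin{lemma}\label{lem:prices}
There are levels $\gamma_b\le1+\log_{1+\eps/r}(2kmn/\eps)=(M\log\inp)^{O(1)}$ for which $x$ is feasible for~\eqref{eq:lp} and has objective value at least $(1-3\eps)\cdot\lp-\eps p_{\max}$.
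\end{lemma}

We fix these levels and the resulting $x$. By Lemma~\ref{lem:lp},
\begin{equation}\label{eq:xvalue}
P_H+\sum_{i,b}p_{i,\theta_b}x_{ib}\ge(1-11\eps)\cdot\opt .
\end{equation}
Let $z_i^\ell=\sum_{b\in\mathcal B_\ell}x_{ib}$. This amount depends on the prices of all phases. Nevertheless, two adjacent phases can be separated using their own prices alone.

\begin{lemma}\label{lem:separator}
One can compute in affordable time families $\mathcal A_0,\dots,\mathcal A_{\bar L+1}\subseteq[0,1]^n$ such that, for every $0\le\ell\le L+1$, some $\alpha^\ell\in\mathcal A_\ell$ satisfies
\[ z_i^{\ell-1}\le\alpha_i^\ell\le1-z_i^\ell\quad\text{for all }i,\qquad\text{and}\qquad\alpha_i^\ell=0\quad\text{whenever }w_i\ge R^\ell . \]
\end{lemma}

\begin{proof}
For every $i\in[n]$, let $\hat y_i$ be the smallest non-negative multiple of $\eta$ with $\sum_{b\in\mathcal B_{\ell-1}\cup\mathcal B_\ell}\dem_{ib}(\hat y_i)\le1$. Define $\alpha_i^\ell=\sum_{b\in\mathcal B_{\ell-1}}\dem_{ib}(\hat y_i)$. For $i\notin H$, we have $\hat y_i\le y_i$, and hence $\dem_{ib}(\hat y_i)\ge x_{ib}$. The latter inequality is trivial for $i\in H$. Summing it over $\mathcal B_{\ell-1}$ and over $\mathcal B_\ell$ gives the first claim. The second holds because all margins in $\mathcal B_{\ell-1}$ are below $R^\ell$.

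The vector $\alpha^\ell$ is determined by the triples $(\sigma_b,\theta_b,\gamma_b)$ of the at most $2M$ buckets in $\mathcal B_{\ell-1}$ and $\mathcal B_\ell$, without knowledge of $H$. Once $t_{\ell-1},\dots,t_{\ell+2}$ are given, each triple has $(M\log\inp)^{O(1)}$ possible values, by Lemmas~\ref{lem:periods} and~\ref{lem:prices}. We let $\mathcal A_\ell$ consist of the vectors that arise from all $(T+1)^4\cdot(M\log\inp)^{O(M)}$ such descriptions. Each is a rational vector, computable by binary search in time polynomial in $\inp$ and $1/\eps$.
\end{proof}

\subsection{Reservations and frontiers}\label{sec:frontiers}

Let $\ell(h)$ be the phase of a heavy item $h$. We say that $h$ is \emph{retired} in phase $\ell$ if $s_h+w_h\le R^{\ell-1}$. The items retired in phase $\ell$ weigh at most $kR^{\ell-1}$ in total, so we can afford to pay for them again. Let $I_h$ be the union of the intervals $[t_\ell,t_{\ell+1})$ over all $\ell>\ell(h)$ in which $h$ is not retired. It is either empty or an interval of periods starting at $t_{\ell(h)+1}$.

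Every period lies in at most $M$ of the intervals $I_h$. Indeed, if $t\in I_h\cap[t_\ell,t_{\ell+1})$, then $s_h<R^\ell$ and $s_h+w_h>R^{\ell-1}$. Each machine has at most one such item that starts before $R^{\ell-1}$, and at most one for each of the $\log_2R$ margins in $[R^{\ell-1},R^\ell)$.

\paragraph{Encoding the intervals.} We cannot afford to list the right endpoints of $M$ intervals, so we extend them. Let $Q=(M+\lceil\log_2(nT)\rceil)/\eps$ and $D=\lceil\log_Q(nT)\rceil$, and note that $M+D\le\eps Q$. Take the complete $Q$-ary tree of depth $D$, and label its first $nT$ leaves by the pairs $(t,i)\in[T]\times[n]$ in lexicographic order. Remove all nodes that have no labeled leaf in their subtree. Let $\last(v)$ be the largest period appearing in the subtree of node $v$.

Process the heavy items with $I_h\ne\emptyset$ in the order $\preceq$. Place $h$ at the first unoccupied node, denoted $\node(h)$, on the path from the root to the leaf $(\max I_h,h)$. Such a node exists, since no other item can occupy this leaf. Define
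\[ \hat I_h=[\,t_{\ell(h)+1},\ \last(\node(h))\,]\supseteq I_h . \]
For all other items, heavy or not, put $\hat I_i=\emptyset$. Let $X_\ell$ be the set of nodes occupied by items $h$ with $\ell(h)<\ell$ and $t_\ell\in\hat I_h$.

\begin{lemma}\label{lem:tree}
Every period lies in at most $M+D$ of the intervals $\hat I_h$. Consequently, $|X_\ell|\le M+D$. Moreover, $X_\ell$ is closed under taking ancestors.
\end{lemma}

\begin{proof}
If $t\in\hat I_h\setminus I_h$, the subtree of $\node(h)$ contains a leaf with period smaller than $t$ and a leaf with period at least $t$. Hence $\node(h)$ is one of the $D$ proper ancestors of the leaf $(t,1)$. Each node holds at most one item, which proves the bound.

If $\node(h)\in X_\ell$ is not the root, its parent is occupied by an item $h'\preceq h$. Then $\ell(h')\le\ell(h)<\ell$ and $\last(\node(h'))\ge\last(\node(h))\ge t_\ell$, so the parent belongs to $X_\ell$.
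\end{proof}

\paragraph{The frontiers.} Fix a coloring $\chi\in\mathcal H_Q$. A \emph{description} for layer $\ell$ consists of periods $t'\le t''$ in $[T+1]$, a vector $\alpha\in\mathcal A_\ell$, and an ancestor-closed set $X$ of at most $M+D$ nodes, each carrying a color in $[Q]$. It \emph{reserves} the pair $(i,t)$ if $t\ge t'$ and some $v\in X$ of color $\chi(i)$ has $\last(v)\ge t$. It defines the frontier
\[ e_{it}=\begin{cases}1&\text{if }t<t'\text{ or }(i,t)\text{ is reserved},\\ \alpha_i&\text{if }t'\le t<t''\text{ and }(i,t)\text{ is not reserved},\\ 0&\text{otherwise}.\end{cases} \]
Let $\mathcal E_\ell$ be the family of all such frontiers. To specify $X$, list its nodes with parents first, and give for each the position of its parent in the list, its index among its siblings, and its color. The number of options is at most $(Q^3+1)^{M+D}=Q^{O(M)}\cdot(nT)^{O(1)}$, since $Q^D\le QnT$. Hence $\mathcal E_\ell$ can be constructed in affordable time.

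For $0\le\ell\le L+1$, let $e^\ell\in\mathcal E_\ell$ be the frontier described by $(t_\ell,t_{\ell+1},\alpha^\ell,X_\ell)$, where $\node(h)$ carries the color $\chi(h)$. For $t\ge t_\ell$,
\begin{equation}\label{eq:reserved}
e^\ell\text{ reserves }(i,t)\iff\text{some }h\in H\text{ has }\ell(h)<\ell,\ \chi(h)=\chi(i),\text{ and }t\in\hat I_h .
\end{equation}
It follows that $e^\ell\le e^{\ell+1}$. Indeed, $e^{\ell+1}_{it}=1$ for $t<t_{\ell+1}$. For $t\geq t_{\ell+1}$, a positive entry of $e^\ell$ must come from a reservation, which is also made by $e^{\ell+1}$.

\paragraph{The benchmark plans.} Fill the buckets in $\mathcal B$ according to $x$. Fill both the closing bucket of phase $\ell-1$ and the opening bucket of phase $\ell$ with the vector
\[ o_i^\ell=\sum_{\lambda\le\ell-2}z_i^\lambda+\ind{i\in H\text{ is retired in phase }\ell} . \]
By Lemma~\ref{lem:skeleton}(b), its weight is at most $3kR^{\ell-1}+kR^{\ell-1}=R^\ell$. Each item in its support weighs at most $R^{\ell-1}$, so this is a valid content. Let $\Pi_\ell$ consist of the blocks of phase $\ell$. A heavy item of phase $\ell$ is not retired in phase $\ell$ or $\ell+1$, so it appears in no bucket of $\Pi_\ell$. Thus $\Pi_\ell$ is an $\ell$-plan. Put $c_\ell=\sum_{\lambda<\ell}u(\Pi_\lambda)$.

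\begin{lemma}\label{lem:benchmark}
For some $\chi\in\mathcal H_Q$, we have $\sum_{\ell=0}^L\Psi_{c_\ell,\,e^{\ell+1}-e^\ell}(\Pi_\ell)\ge(1-12\eps)\cdot\opt$.
\end{lemma}

\begin{proof}
Let $\beta_{it}=\ind{i\in H,\ \nu(i)\le t}+\sum_{b\in\mathcal B:\theta_b\le t}x_{ib}\le1$. By~\eqref{eq:xvalue}, $\sum_{i,t}q_{it}\beta_{it}\ge(1-11\eps)\cdot\opt$. Call $(i,t)$ \emph{spoiled} if some $h\ne i$ has $\chi(h)=\chi(i)$ and $t\in\hat I_h$. The intervals $\hat I_h$ do not depend on $\chi$, so by Lemma~\ref{lem:tree}, a random coloring spoils each pair with probability at most $(M+D)/Q\le\eps$. It therefore suffices to show that, for every unspoiled pair with $\beta_{it}>0$, the total coefficient of $q_{it}$ in the stated sum is at least $\beta_{it}$.

For such a pair, $t\in[t_\ell,t_{\ell+1})$ for a unique $\ell\in\{0,\dots,L\}$. Blocks of later phases are due after $t$ and do not contribute to $\beta_{it}$. Recall also that every block is ready by its due period.

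Suppose first that $t\in\hat I_i$. By~\eqref{eq:reserved}, $e^{\ell(i)}_{it}=0$ and $e^{\ell(i)+1}_{it}=1$. The singleton of $i$ in $\Pi_{\ell(i)}$ therefore yields the coefficient $1$.

Now suppose that $t\notin\hat I_i$. No frontier $e^\lambda$ reserves $(i,t)$, so phase $\ell$ has the share $1-\alpha_i^\ell$, and phase $\ell-1$ has the share $\alpha_i^\ell$. For $\ell=0$ there is no previous phase, but then $\alpha^0=0$. If $i$ is a heavy item of phase $\ell$, then $w_i>R^\ell$ and $\alpha_i^\ell=0$, and its singleton yields the coefficient $1$. Otherwise, either $i\notin H$ or $i$ is retired in phase $\ell$. In both cases,
\[ \beta_{it}\le o_i^\ell+z_i^{\ell-1}+\zeta,\qquad\text{where}\quad\zeta=\sum_{b\in\mathcal B_\ell:\,\theta_b\le t}x_{ib}\le z_i^\ell . \]
All blocks of $\Pi_{\ell-1}$ and the opening bucket of $\Pi_\ell$ are ready by period $t_\ell$. The coefficient is thus at least
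\[ \min\{\alpha_i^\ell,\ o_i^\ell+z_i^{\ell-1}\}+\min\{1-\alpha_i^\ell,\ o_i^\ell+\zeta\} . \]
If both minima equal their first arguments, this sum is $1$. Otherwise, it is at least $o_i^\ell+z_i^{\ell-1}+\zeta$, since $\alpha_i^\ell\ge z_i^{\ell-1}$ and $1-\alpha_i^\ell\ge\zeta$ by Lemma~\ref{lem:separator}.
\end{proof}

\subsection{The dynamic program}\label{sec:dp}

We run the following program once for each $\chi\in\mathcal H_Q$. Profits are measured in units of $\kappa=\eps p_{\max}/(\bar L+1)$.

\paragraph{States.} A state is a triple $(\ell,e,\varphi)$, where $0\le\ell\le\bar L+1$, $e\in\mathcal E_\ell$, and $\varphi$ is a non-negative integer. A state that has been reached stores one plan, whose size is denoted by $F(\ell,e,\varphi)$. Initially, each state $(0,e,0)$ stores the empty plan.

\paragraph{Transitions.} We process the layers $\ell=0,\dots,\bar L$ in order. For each reached state $(\ell,e,\varphi)$ and each $e'\in\mathcal E_{\ell+1}$ with $e'\ge e$, we apply Theorem~\ref{thm:short} with $c=F(\ell,e,\varphi)$ and $\mu=e'-e$. Each listed plan $\Pi'$ is appended to the stored plan, and the result is offered to the state
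\[ \big(\ell+1,\ e',\ \varphi+\lfloor\Psi_{c,\mu}(\Pi')/\kappa\rfloor\big) . \]
Every state keeps an offer of minimum size.

\paragraph{Final solution.} Over all colorings and layers, we take a reached state with the largest $\varphi$ and round its plan using Lemma~\ref{lem:round}.

\subsection{Analysis}\label{sec:analysis}

\paragraph{Feasibility.} Let $\Pi$ be stored at $(\ell,e,\varphi)$. It is a concatenation of $\lambda$-plans for $\lambda=0,\dots,\ell-1$. Its margins are therefore non-decreasing, and each margin occurs at most $2M$ times. Every piece was evaluated at its true offset in $\Pi$. For each pair $(i,t)$, the shares of the pieces are non-negative and telescope to at most $1$. Hence $\Psi(\Pi)$ is at least the sum of the values of the pieces, which is at least $\varphi\kappa$. Lemma~\ref{lem:round} thus returns a solution of profit at least $\varphi\kappa$.

\paragraph{Optimality gap.} Consider the coloring of Lemma~\ref{lem:benchmark}, and write $V_\ell=\Psi_{c_\ell,\,e^{\ell+1}-e^\ell}(\Pi_\ell)$. We claim that, for every $\ell\le L+1$, some state $(\ell,e^\ell,\varphi_\ell)$ is reached with
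\[ F(\ell,e^\ell,\varphi_\ell)\le c_\ell\qquad\text{and}\qquad\varphi_\ell\kappa\ge(1-2\eps)\sum_{\lambda<\ell}V_\lambda-\ell\kappa . \]
This is clear for $\ell=0$. Given the claim for $\ell\le L$, consider the transition to $e^{\ell+1}$. Its offset is at most $c_\ell$, so $\Pi_\ell$ has value at least $V_\ell$ there. By Theorem~\ref{thm:short}, some listed plan has size at most $u(\Pi_\ell)$ and value at least $(1-2\eps)V_\ell$, which proves the claim for $\ell+1$. The profit of our solution is therefore at least
\[ (1-2\eps)(1-12\eps)\cdot\opt-\eps p_{\max}\ge(1-15\eps)\cdot\opt . \]

\paragraph{Running time.} Every reached state has $\varphi\le\opt/\kappa\le n(\bar L+1)/\eps$. The numbers of colorings, states, and transitions are thus affordable. Offsets are multiples of $1/k$, and both offsets and frontiers have encoding length polynomial in $\inp$ and $1/\eps$. The entire algorithm therefore runs in $2^{O(M\log M)}\cdot\inp^{O(1)}$ time. This completes the proof of Theorem~\ref{thm:main}. \qed

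\section{A Nearly Matching Lower Bound}\label{sec:lower}

In Subset Sum, we are given positive integers $a_1,\dots,a_N$ with total $A$ and a target $B\in[0,A]$, and we ask whether $a(Z)=B$ for some $Z\subseteq[N]$. Unless ETH fails, this problem cannot be solved in time $2^{o(N)}$ times a polynomial in its input size \citep{JLL16}. We construct an instance with integer profits whose optimum is $4N$ if the answer is yes, and is smaller otherwise. An approximation scheme run with $\eps=1/(4N+1)$ distinguishes these cases, which proves Theorem~\ref{thm:lower}.

\paragraph{Construction.} Let $T=2N$, $K=13AN^2$, and $K_j=K+4Aj$. For every $j\in[N]$, there are three items of \emph{index} $j$, with all unlisted profits equal to zero:
\begin{center}
\begin{tabular}{lll}
\hline
Item & Weight & Profit when inserted in period $t$\\
\hline
early & $K_j+a_j$ & $2$ if $t\le j$\\
flexible & $K_j+2a_j$ & $3$ if $t\le j$, and $2$ if $j<t\le N+j$\\
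late & $K_j$ & $1$ if $t\le N+j$\\
\hline
\end{tabular}
\end{center}
The capacities are $W_N=\sum_jK_j+A+B$, $W_{2N}=2\sum_jK_j+3A-B$, and $W_t=(t+1)K-1$ for all other periods. We have $tK\le W_t<(t+1)K$ for every $t$, and all weights lie in $[K,K+6AN]$. Hence every solution has $|S_t|\le t$, and for $t\notin\{N,2N\}$, any $t$ items fit within $W_t$.

\paragraph{From a subset to a solution.} Given $Z\subseteq[N]$, insert one item per period as follows. In periods $j$ and $N+j$, insert the flexible and late items of index $j$ if $j\in Z$, and the early and flexible items of index $j$ otherwise. The profit is $4N$, and
\begin{equation}\label{eq:lower}
w(S_N)=\sum_jK_j+A+a(Z),\qquad w(S_{2N})=2\sum_jK_j+3A-a(Z) .
\end{equation}
This chain is feasible if $a(Z)=B$.

\paragraph{From a solution to a subset.} Given a solution, order all $3N$ items by insertion period, with uninserted items last. The item in position $s$ is not inserted before period $s$, so its profit is at most
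\[ \ind{s\le N}+\ind{s\le2N}+\ind{\text{the item is flexible}} . \]
These bounds sum to $4N$. If the profit is $4N$, all of them are tight. Then, for each $j\in[N]$, position $j$ holds an early or flexible item of index at least $j$ that belongs to $S_N$. Position $N+j$ holds a flexible or late item of index at least $j$ that belongs to $S_{2N}$. Moreover, no flexible item appears after position $2N$.

If any of these indices exceeded the corresponding $j$, we would have $w(S_{2N})\ge2\sum_jK_j+4A>W_{2N}$. Thus positions $j$ and $N+j$ hold items of index $j$, one of which is flexible. Let $Z$ be the set of indices whose flexible item comes first. The first $N$ and the first $2N$ items have the weights given in~\eqref{eq:lower}, so the capacities $W_N$ and $W_{2N}$ force $a(Z)=B$. \qed

\section{Concluding Remarks}

\paragraph{Remaining gaps.} The exponents in Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor of $\log^4(1/\eps)$, and we have not tried to minimize the degree of the polynomial in $\inp$. In addition, the profits in Section~\ref{sec:lower} are not of product form. Whether the product-form problem admits a scheme with running time $2^{o(1/\eps)}\cdot\inp^{O(1)}$ is left open.

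\begin{thebibliography}{99}\small

\bibitem[Agrawal et~al.(2018)]{AZM18} S.~Agrawal, M.~Zadimoghaddam, and V.~Mirrokni. Proportional allocation: Simple, distributed, and diverse matching with high entropy. \emph{Proc.\ ICML}, 2018.

\bibitem[Alon et~al.(1995)]{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{Journal of the ACM} 42:844--856, 1995.

\bibitem[Aouad and Segev(2023)]{AS23} A.~Aouad and D.~Segev. An approximate dynamic programming approach to the incremental knapsack problem. \emph{Operations Research} 71:1414--1433, 2023. arXiv:2010.07633.

\bibitem[Beck and Fiala(1981)]{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics} 3:1--8, 1981.

\bibitem[Bienstock et~al.(2013)]{BSY13} D.~Bienstock, J.~Sethuraman, and C.~Ye. Approximation algorithms for the incremental knapsack problem via disjunctive programming. arXiv:1311.4563, 2013.

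\bibitem[Cai et~al.(2006)]{CCC06} L.~Cai, S.~M. Chan, and S.~O. Chan. Random separation: A new method for solving fixed-cardinality optimization problems. \emph{Proc.\ IWPEC}, 2006.

\bibitem[Carter and Wegman(1979)]{CW79} J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{Journal of Computer and System Sciences} 18:143--154, 1979.

\bibitem[Coffman and Eve(1970)]{CE70} E.~G. Coffman and J.~Eve. File structures using hashing functions. \emph{Communications of the ACM} 13:427--432, 1970.

\bibitem[da~Silva et~al.(2026)]{SPS26} M.~R.~C. da~Silva, L.~L.~C. Pedrosa, and R.~C.~S. Schouery. The location-dependent knapsack problem. arXiv:2611.35220, 2026.

\bibitem[Della~Croce et~al.(2019)]{DPS19} F.~Della~Croce, U.~Pferschy, and R.~Scatamacchia. On approximating the incremental knapsack problem. \emph{Discrete Applied Mathematics} 264:26--42, 2019.

\bibitem[D'Onofrio et~al.(2023)]{DFZ23} F.~D'Onofrio, Y.~Faenza, and L.~Zhang. The incremental knapsack problem with monotone submodular all-or-nothing profits. arXiv:2304.12967, 2023.

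\bibitem[Faenza and Malinovic(2018)]{FM18} Y.~Faenza and I.~Malinovic. A PTAS for the time-invariant incremental knapsack problem. \emph{Proc.\ ISCO}, LNCS 10856:157--169, 2018.

\bibitem[Faenza et~al.(2023)]{FSZ23} Y.~Faenza, D.~Segev, and L.~Zhang. Approximation algorithms for the generalized incremental knapsack problem. \emph{Mathematical Programming} 198:27--83, 2023. arXiv:2009.07248.

\bibitem[Graham(1966)]{G66} R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Technical Journal} 45:1563--1581, 1966.

\bibitem[Hartline and Sharp(2006)]{HS06} J.~Hartline and A.~Sharp. An incremental model for combinatorial maximization problems. \emph{Proc.\ WEA}, 2006.

\bibitem[H\"ohn et~al.(2014)]{HMW14} W.~H\"ohn, J.~Mestre, and A.~Wiese. How unsplittable-flow-covering helps scheduling with job-dependent cost functions. arXiv:1403.1376, 2014.

\bibitem[Ibarra and Kim(1975)]{IK75} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{Journal of the ACM} 22:463--468, 1975.

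\bibitem[Impagliazzo and Paturi(2001)]{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences} 62:367--375, 2001.

\bibitem[Jansen et~al.(2016)]{JLL16} K.~Jansen, F.~Land, and K.~Land. Bounding the running time of algorithms for scheduling and packing problems. \emph{SIAM Journal on Discrete Mathematics} 30:343--366, 2016.

\bibitem[Kelso and Crawford(1982)]{KC82} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50:1483--1504, 1982.

\bibitem[Sviridenko and Wiese(2013)]{SW13} M.~Sviridenko and A.~Wiese. Approximating the configuration-LP for minimizing weighted sum of completion times on unrelated machines. \emph{Proc.\ IPCO}, 2013.

\end{thebibliography}

\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

\paragraph{Linearizing the value.} Write $t(b)$ for the ready period of block $b$ at offset $0$. It is non-decreasing in $b$. Let $f_i$ be the earliest ready period of a singleton formed by item $i$, or $T+1$ if there is none. If the total amount of $i$ in the buckets exceeds $1$, keep only its earliest unit. This does not change $\Psi(\Pi)$, and now
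\[ \Psi(\Pi)=\sum_ip_{i,f_i}+\sum_i\sum_{\text{buckets }b}x_{ib}\cdot[p_{i,t(b)}-p_{i,f_i}]^+ . \]
The same formula gives the value of any bucket contents with $\sum_bx_{ib}\le1$ for all $i$, as long as the ready periods are held fixed. We regard the entries $x_{ib}$ with $w_i\le\sigma_b$ as non-negative variables, and we add a slack variable for each item so that its variables sum to exactly $1$.

\paragraph{Iterative rounding.} Number the buckets of each margin consecutively from $0$. A \emph{group} is a set of buckets of the same margin whose numbers lie in a dyadic interval of length $1,2,\dots,2^{\Delta-1}$. Each bucket belongs to at most $\Delta$ groups. All buckets of one margin form a group, and each prefix of them is a disjoint union of at most $\Delta$ groups. For every group $\mathcal G$, we require its load $\sum_{b\in\mathcal G}\sum_iw_ix_{ib}$ to keep its initial value.

Compute a vertex that maximizes the linear objective above, and fix all integral variables permanently. Suppose that $N>0$ variables are fractional. Their columns are linearly independent, and they occur in at most $N/2$ item equations. At least $N/2$ group constraints must therefore remain. Each variable occurs in at most $\Delta$ of them, so some remaining constraint contains at most $2\Delta$ fractional variables. Drop this constraint and repeat.

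The process ends with integral contents, and the objective never decreases. The load of a group of margin $\sigma$ changes only after its constraint is dropped, and then by at most $2\Delta\sigma$. The total weight in blocks $1,\dots,b$ is thus at most
\[ u_1+\dots+u_b+\Delta\cdot2\Delta\sigma_b+\sum_{\text{margins }\sigma<\sigma_b}2\Delta\sigma\ \le\ u_1+\dots+u_b+\rho\sigma_b . \]
Let $S_t$ consist of all items in blocks with $t(b)\le t$. The last inequality shows that $w(S_t)\le W_t$, and the profit of this chain equals the final objective value. \qed

\subsection{Proof of Lemma~\ref{lem:periods}}\label{app:periods}

\paragraph{The candidate periods.} Let $G=1+\lceil\log_{1+\eps}(kn/\eps)\rceil$ and $\delta=\eps/(2MG^2)$. A \emph{type} is a pair
\[ (v,\omega)=\big(p_{\max}(1+\eps)^{-a},\ \sigma(1+\eps)^{-a'}\big),\qquad a,a'\in\{0,\dots,G-1\} . \]
For $t\le d$, its \emph{pool} is $N_{v,\omega}(t)=\{i\in[n]:w_i\le\omega,\ p_{it}-p_{id}\ge v\}$, which shrinks as $t$ grows. The set $\mathcal T(\sigma,d)$ consists of $d$ and of every $t<d$ such that, for some type, the quantity $\lfloor\log_{1+\eps\delta}|N_{v,\omega}(\cdot)|\rfloor$ differs between $t$ and $t+1$. Here $\log0=-\infty$. Each type contributes at most $1+\log_{1+\eps\delta}n$ periods, so $|\mathcal T(\sigma,d)|=(M\log\inp)^{O(1)}$.

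\paragraph{Replacing the content.} Consider a regular bucket $b$, and take $\sigma=\sigma_b$ and $d=d_b$. Let $\theta_b$ be the first period of $\mathcal T(\sigma,d)$ that is at least $\tau_b$. For every type,
\begin{equation}\label{eq:pool}
|N_{v,\omega}(\tau_b)\setminus N_{v,\omega}(\theta_b)|\le\eps\delta\cdot|N_{v,\omega}(\theta_b)| .
\end{equation}
Ignore the items $i\in J_b$ with $p_{i,\tau_b}-p_{id}<\eps p_{\max}/n$. Assign each remaining item the type $(v(i),\omega(i))$ with the largest $v\le p_{i,\tau_b}-p_{id}$ and the smallest $\omega\ge w_i$. Then
\[ v(i)\ge\frac{p_{i,\tau_b}-p_{id}}{1+\eps}\qquad\text{and}\qquad\omega(i)\le(1+\eps)w_i+\frac{\eps\sigma}{kn} . \]
For each type that occurs, let $C\subseteq N_{v,\omega}(\tau_b)$ be its set of items, and proceed as follows:
\begin{itemize}
\item If $|C|\le\delta\cdot|N_{v,\omega}(\theta_b)|$, spread a total amount of $|C|$ uniformly over $N_{v,\omega}(\theta_b)$. Each item receives at most $\delta$.
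\item Otherwise, take one unit of each item in $C\cap N_{v,\omega}(\theta_b)$. By~\eqref{eq:pool}, fewer than $\eps|C|$ items of $C$ are lost.
\end{itemize}
In both cases, we place an amount between $(1-\eps)|C|$ and $|C|$ on items of $N_{v,\omega}(\theta_b)$. The weight placed over all types is at most
\[ \sum_i\omega(i)\le(1+\eps)\cdot w(J_b)+\frac{\eps\sigma}{k}\le(1+2\eps)\cdot u_b . \]
Let $\xi_{ib}$ be the total amount of item $i$, divided by $1+2\eps$. This gives property~(a). Property~(b) holds since $G^2\delta=\eps/(2M)$. Property~(c) holds since $\frac{1-\eps}{(1+\eps)(1+2\eps)}\ge1-4\eps$, with the additive term accounting for the ignored items. \qed

\subsection{Proof of Lemma~\ref{lem:prices}}\label{app:prices}

Throughout this proof, $i$ ranges over $[n]\setminus H$. Start with all levels equal to zero. As long as some bucket $b$ has a load $\sum_iw_ix_{ib}$ larger than $u_b$, increase $\gamma_b$ by one and recompute $y$ and $x$.

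\paragraph{Termination.} Since $x_{ib}\le1$, we have $x_{ib}\le x_{ib}^{1/r}\le p_{\max}/(w_i\Lambda_b)$. The load of $b$ is thus at most $np_{\max}/\Lambda_b$. As $u_b\ge\sigma_b/k$, the level of $b$ is increased only while $\Lambda_b<knp_{\max}/\sigma_b$. The process therefore ends with a feasible $x$ and with levels obeying the stated bound.

\paragraph{Buckets with a positive level are nearly full.} Increasing a price cannot increase any $y_i$, so it cannot decrease the load of any other bucket. The bucket whose price is increased keeps at least a $(1+\eps/r)^{-r}\ge1-\eps$ fraction of its load. Hence, at termination, every bucket with $\gamma_b>0$ has a load of at least $(1-\eps)u_b$. The items with $x_{ib}^{1/r}<1-\eps$ account for at most $n\sigma_b(1-\eps)^r\le\eps\sigma_b/k\le\eps u_b$ of this load. Consequently,
\begin{equation}\label{eq:full}
\gamma_b>0\quad\Longrightarrow\quad\sum_iw_ix_{ib}^{1+1/r}\ge(1-\eps)(1-2\eps)u_b\ge(1-3\eps)u_b .
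\end{equation}

\paragraph{Items with $y_i>0$ are nearly exhausted.} Every price is at least $\eps p_{\max}/(2mW_T)=\eta mr/\eps$. Changing $y$ by $\eta$ thus changes each coordinate of the vector $(\dem_{ib}(y)^{1/r})_{b\in\mathcal B}$ by at most $\eps/(mr)$, and its $r$-norm by at most $\eps/r$. If $y_i>0$, this norm exceeds $1$ at $y_i-\eta$. Therefore,
\begin{equation}\label{eq:exhausted}
y_i>0\quad\Longrightarrow\quad\sum_bx_{ib}\ge(1-\eps/r)^r\ge1-\eps .
\end{equation}

\paragraph{The objective value.} Whenever $w_i\le\sigma_b$, the inequality $x_{ib}\le1$ gives $p_{i,\theta_b}\le y_i+w_i\Lambda_b$. By weak duality, $\lp\le\sum_iy_i+\sum_bu_b\Lambda_b$. On the other hand, $p_{i,\theta_b}=y_i+w_i\Lambda_bx_{ib}^{1/r}$ whenever $x_{ib}>0$. Using~\eqref{eq:full} and~\eqref{eq:exhausted}, we obtain
\[ \sum_{i,b}p_{i,\theta_b}x_{ib}=\sum_iy_i\sum_bx_{ib}+\sum_b\Lambda_b\sum_iw_ix_{ib}^{1+1/r}\ge(1-3\eps)\Big(\sum_iy_i+\sum_{b:\gamma_b>0}u_b\Lambda_b\Big) . \]
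Each of the at most $m$ buckets with $\gamma_b=0$ has $u_b\Lambda_b\le\eps p_{\max}/m$, since $u_b\le2\sigma_b$. The right-hand side is therefore at least $(1-3\eps)\cdot\lp-\eps p_{\max}$. \qed

\end{document}
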